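\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,cite,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\kC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\WW}{\mathrm{W}}
\allowdisplaybreaks

\begin{document}

\title[Recovering Initial States of Arbitrary Size]{Recovering Initial States of Arbitrary Size in Nonlinear Diffusion Equations from Time Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a nonnegative solution to the porous medium or the fast diffusion equation in a bounded domain is determined by a single time average, whatever its size and the length of the observation period. At positive times the solution depends Lipschitz continuously on its average in $H^{-1}$, with a constant determined by the weight alone. The same holds for a class of filtration equations with local or nonlocal diffusion. On nondegenerate states the averaging map is a global diffeomorphism onto an open set, and the solution can be reconstructed from inexact data by a monotone variational inequality. Examples show that no such result holds for general quasilinear parabolic problems.
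\end{abstract}

\maketitle

\section{Introduction and Main Results}

Does the time average of a nonlinear diffusion process determine the process? We study this question for the filtration equation
\begin{subequations}\label{EE}
\begin{equation}\label{EEeq}
u'+L\phi(u)=0\,,\quad t\in(0,T]\,,
\end{equation}
where the initial state is unknown and one observes instead
\begin{equation}\label{EEav}
\int_0^T\ww(t)\,u(t)\,\rd t=M\,.
\end{equation}
\end{subequations}
The model case is $\p_tu=\Delta u^m$ with $u\ge0$, that is, the porous medium equation if $m>1$ and the fast diffusion equation if $0<m<1$. We prove that \eqref{EE} has at most one solution for every $M$ and every $T$. More precisely, if $M$ and $\bar M$ are the arithmetic means over $(0,T)$ of two nonnegative solutions $u$ and $\bar u$ to the Dirichlet problem, then
\begin{equation}\label{model}
\|u(t)-\bar u(t)\|_{H^{-1}}\le\frac Tt\,\|M-\bar M\|_{H^{-1}}\,,\quad t\in(0,T]\,.
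\end{equation}
The solutions may be arbitrarily large and may have free boundaries.\\

For linear equations with a time-independent self-adjoint operator, the well-posedness of problems with averaged data is due to Dokuchaev \cite{Do19}; see also \cite{St21}. Such data were considered for nonlinear equations already by Shelukhin \cite{Sh91}, whose text was not available to us. They also occur in source and coefficient identification, where sign conditions can replace smallness conditions \cite{PK93}. The works closest to the present one are those of Schmitz and Walker \cite{SW} on semilinear problems and of Matioc and Walker \cite{MW} on quasilinear problems $u'=A(u)u+f(u)$. Both construct, for small $M$, a solution that is unique among small solutions. The method perturbs the problem for the generator $A(0)$ of an analytic semigroup, so it reaches neither large data nor degenerate diffusion. In the examples of \cite{MW}, the diffusivity depends on $u$ through a smoothing operator or through finitely many functionals. We know of no earlier uniqueness result for \eqref{EE} with the porous medium equation, even for small data.\\

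Let us explain formally what replaces smallness, taking $L=-\Delta$ and a constant weight. The difference $z=u-\bar u$ of two solutions satisfies
$$
\p_tz=\Delta(az)\,,\qquad a:=\frac{\phi(u)-\phi(\bar u)}{u-\bar u}\,.
$$
Equations of this form can have nontrivial solutions with zero average, even if $a=a(t,x)$ is smooth and positive. However, $Z(t):=\int_t^Tz\,\rd\tau$ obeys the identity
\begin{equation}\label{formal}
\Big\|\int_0^Tz\,\rd t\Big\|_{H^{-1}}^2=2\int_0^Tt\,\|z\|_{H^{-1}}^2\,\rd t+\int_0^T\!\!\int_\Omega\p_t(ta)\,Z^2\,\rd x\,\rd t\,.
\end{equation}
Thus the average controls $z$ as soon as $ta$ is nondecreasing in time. The power of $t$ is critical, since the conclusion fails if $t$ is replaced by $t^{1+\ve}$ (Proposition~\ref{Pcrit}). Now, the inequality of Aronson and B\'enilan \cite{AB79} and B\'enilan and Crandall \cite{BC81} says that $tu^{m-1}$ is nondecreasing for every nonnegative solution to $\p_tu=\Delta u^m$. This is exactly the critical power, and a convexity argument transfers the property to $a$.

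The $H^{-1}$-setting goes back to Brezis \cite{Br71}, and time-integrated test functions go back to Ole\u{\i}nik (see \cite[Chapter~5]{Va07}). What is new here is their combination with the one-sided estimate in \eqref{formal}.

\subsection*{Main Results}

Let $\Omega$ be a finite measure space and let $E_0:=L_2(\Omega)$ be the real Hilbert space with inner product $(\cdot|\cdot)$ and norm $\|\cdot\|$. We assume that
\begin{subequations}\label{A}
\begin{equation}\label{A1}
\text{$L\ge0$ is self-adjoint in $E_0$ and its domain $E_1$ embeds compactly in $E_0$}\,,
\end{equation}
and that $L$ obeys the maximum principle in the form
\begin{equation}\label{A2}
0\le k(k+L)^{-1}f\le1\qquad\text{for $k>0$ and $0\le f\le1$}\,.
\end{equation}
Let $I\ni0$ be an interval with nonempty interior $J$, and let $\phi\in C(I)\cap C^2(J)$ satisfy
\begin{equation}\label{A3}
\phi(0)=0\,,\qquad \phi'>0\ \text{ and }\ \phi''\ne0\ \text{ on }J\,,\qquad \phi'/|\phi''|\ \text{ is concave on }J\,.
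\end{equation}
The weight $\ww:(0,T)\to(0,\infty)$ is integrable, and for $\WW(t):=\int_0^t\ww\,\rd\tau$ we require that
\begin{equation}\label{A4}
\WW(T)=1\,,\qquad t\mapsto\frac{\WW(t)}{t\,\ww(t)}\ \text{ is nondecreasing}\,.
\end{equation}
\end{subequations}
Let $E_{1/2}:=\mathrm{dom}(L^{1/2})$ carry the graph norm and let $E_{-1/2}\supset E_0$ be its dual. We set
$$
\|f\|_*:=\sup\big\{\langle f,\psi\rangle\,:\,\psi\in E_{1/2}\,,\ \|L^{1/2}\psi\|\le1\big\}\in[0,\infty]\,,\quad f\in E_{-1/2}\,.
$$
For the Dirichlet Laplacian this is the norm of $H^{-1}(\Omega)$.

By a \emph{solution} to \eqref{EEeq} we mean a measurable function $u:(0,T]\to E_0$ which, on each $[s,T]\times\Omega$ with $s>0$, takes its values in a compact subset of $I$, and which satisfies
\begin{equation}\label{sol}
\int_s^t\phi(u)\,\rd\tau\in E_1\,,\qquad u(s)-u(t)=L\int_s^t\phi(u)\,\rd\tau\,,\qquad 0<s<t\le T\,.
\end{equation}
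Condition \eqref{EEav} means that $\int_s^T\ww u\,\rd t\to M$ in $E_{-1/2}$ as $s\to0$. Nothing else is assumed at $t=0$.

\begin{thm}\label{MT1}
Let $T>0$ and assume \eqref{A}. Then \eqref{EE} has at most one solution for each $M\in E_{-1/2}$. Any two solutions $u$ and $\bar u$ with averages $M$ and $\bar M$ satisfy
\begin{subequations}\label{stab}
\begin{equation}\label{stab1}
2\int_0^T\WW(t)\,\ww(t)\,\|u(t)-\bar u(t)\|_*^2\,\rd t\le\|M-\bar M\|_*^2
\end{equation}
and
\begin{equation}\label{stab2}
\WW(t)\,\|u(t)-\bar u(t)\|_*\le\|M-\bar M\|_*\,,\quad t\in(0,T]\,.
\end{equation}
\end{subequations}
Suppose in addition that $\ww=1/T$ and that the energies $\int_\Omega\Psi(u(t))\,\rd x$ and $\int_\Omega\Psi(\bar u(t))\,\rd x$, where $\Psi(r):=\int_0^r\phi$, are bounded by $R>0$. Then the initial states exist as limits in $E_{-1/2}$, and
\begin{equation}\label{stab3}
\|u(0)-\bar u(0)\|_*\le\|M-\bar M\|_*+4\big(RT\,\|M-\bar M\|_*\big)^{1/3}\,.
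\end{equation}
\end{thm}

Away from the degeneracy, the initial state itself is recovered with the loss of two derivatives that is familiar from the linear problem.

\begin{thm}\label{MT2}
Let $L$ be the negative Neumann Laplacian on a smooth bounded domain $\Omega\subset\R^n$. Assume \eqref{A3}--\eqref{A4} with $\phi\in C^\infty(J)$, $\ww\in C^1([0,T])$, and $\ww(0)>0$. Let $2n<p<\infty$ and $\max\{2/3,2n/p\}<\sigma<1$, and set
$$
\mathcal O:=\{u_0\in W_p^\sigma(\Omega)\,:\,u_0(\bar\Omega)\subset J\}\,.
$$
For $u_0\in\mathcal O$, let $\Phi(u_0)$ be the average of the solution to \eqref{EEeq} with initial state $u_0$. Then $\Phi$ is a $C^1$-diffeomorphism from $\mathcal O$ onto an open subset of
$$
W_{p,N}^{2+\sigma}(\Omega):=\{M\in W_p^{2+\sigma}(\Omega)\,:\,\p_\nu M=0\text{ on }\p\Omega\}\,.
$$
\end{thm}

Hence \eqref{EE} is well-posed near the average of every such solution, and not only near equilibria. One cannot expect all $M$ to be attained: already for the heat equation, a positive $M$ may require a sign-changing initial state \cite{Do19}. Our third result decides whether a given $M$ is attained and provides a stable reconstruction in either case. For bounded $u$ we put
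\begin{equation}\label{FM}
F_M(u)(t):=L^{-1}\Big(\WW(t)u(t)+\int_t^T\ww u\,\rd\tau-M\Big)+\int_0^t\WW\phi(u)\,\rd\tau\,.
\end{equation}
Given $K\subset I$, let $\kC(K)$ be the set of all measurable $u:(0,T)\times\Omega\to K$ for which $t\phi'(u)$ is nondecreasing in time.\footnote{We call $b:(0,T)\times\Omega\to[0,\infty]$ \emph{nondecreasing in time} if $b(t,x)\le b(\tau,x)$ whenever $t<\tau$ and both points lie outside a fixed null set. The monotone function $\phi'$ is extended continuously to a map $I\to[0,\infty]$, and $\infty\cdot0:=0$.}

\begin{thm}\label{MT3}
Assume \eqref{A} and $\ker(L)=\{0\}$, and let $K\subset I$ be a compact interval. Then $\kC(K)$ is convex, and for every $M\in E_{-1/2}$ there is a unique $u_M\in\kC(K)$ with
\begin{equation}\label{VI}
\int_0^T\ww\,\big(F_M(u_M)\,\big|\,v-u_M\big)\,\rd t\ge0\,,\quad v\in\kC(K)\,.
\end{equation}
The functions $u_M$ and $u_{\bar M}$ satisfy \eqref{stab1} for all $M,\bar M\in E_{-1/2}$. Problem \eqref{EE} has a solution with values in $K$ if and only if $F_M(u_M)=0$, and this solution is then $u_M$.
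\end{thm}

We comment on the hypotheses and on the scope of these theorems.

\begin{rems}
{\bf (a)} Conditions \eqref{A1}--\eqref{A2} hold for symmetric uniformly elliptic operators in divergence form with bounded measurable coefficients on bounded Lipschitz domains, subject to Dirichlet or Neumann conditions, and for their fractional powers. In the Neumann case, $\|M-\bar M\|_*$ is finite precisely if $M$ and $\bar M$ have the same mass, and the normalization $0\in I$, $\phi(0)=0$ can always be arranged by translation.

{\bf (b)} Condition \eqref{A3} holds for $\phi(r)=r^m$ on $[0,\infty)$ with $0<m\ne1$, for $\log(1+r)$ on $(-1,\infty)$, and for $e^r-1$ on $\R$. It also holds for the degenerate and singular diffusivities $\phi'(r)=r^\alpha(1-r)^{-\beta}$ on $[0,1)$ with $\alpha,\beta>0$, for which $\phi'/\phi''=(\alpha/r+\beta/(1-r))^{-1}$.

{\bf (c)} Since $\WW(t)/(t\ww(t))=\int_0^1\ww(\theta t)/\ww(t)\,\rd\theta$, condition \eqref{A4} holds after normalization for $\ww(t)=t^\alpha(T-t)^\beta e^{-\lambda t}$ with $\alpha>-1$ and $\beta,\lambda\ge0$. In particular, Theorem~\ref{MT1} does not need the hypothesis $\ww(0)\ne0$ of \cite{SW,MW}.

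{\bf (d)} The constant in \eqref{stab1} is optimal, and so is the one in \eqref{stab2} at $t=T$. To see this, take a nontrivial bounded solution $u$ to the Dirichlet problem for the porous medium equation, compare $\ve u(\ve^{m-1}t)$ with the zero solution, and let $\ve\to0$.

{\bf (e)} Some structure is indispensable. Global uniqueness is false under the general hypotheses of \cite{MW}, and Theorem~\ref{MT1} is false for $\phi(r)=|r|^{m-1}r$ on $I=\R$ with $m>1$; see Section~\ref{Sec6}. We make no claim about large solutions to the chemotaxis system treated in \cite{MW}.
\end{rems}

In Section~\ref{Sec2} we establish a weighted form of \eqref{formal} for linear equations with rough, degenerate coefficients. In Section~\ref{Sec3} we show that \eqref{A3} yields the required monotonicity and prove Theorem~\ref{MT1}. Theorems~\ref{MT2} and~\ref{MT3} are proved in Section~\ref{Sec4}. Section~\ref{Sec5} contains applications to the porous medium equation, also on $\R^n$ with measures as initial states, to the Ricci flow on surfaces, and to arbitrary smooth diffusivities. The counterexamples are given in Section~\ref{Sec6}.

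\section{The Time Average: Linear Theory}\label{Sec2}

In this section $\Omega$ is only assumed to be $\sigma$-finite, $L\ge0$ is any self-adjoint operator in $E_0$, and $\ww$ is any positive integrable weight with $\WW(T)=1$. The space
$$
H:=\{f\in E_{-1/2}\,:\,\|f\|_*<\infty\}
$$
is the dual of the inner product space $E_{1/2}/\ker(L)$ with norm $\|L^{1/2}\cdot\|$. It is therefore a Hilbert space, it embeds continuously in $E_{-1/2}$, and its inner product satisfies
\begin{equation}\label{riesz}
L\psi\in H\,,\qquad (L\psi|f)_*=(\psi|f)\,,\qquad \psi\in E_1\,,\quad f\in H\cap E_0\,.
\end{equation}
We consider measurable functions $z,y:(0,T]\to E_0$ that are bounded on each $[s,T]$ with $s>0$ and satisfy
\begin{equation}\label{lin}
\int_s^ty\,\rd\tau\in E_1\,,\qquad z(s)-z(t)=L\int_s^ty\,\rd\tau\,,\qquad 0<s<t\le T\,.
\end{equation}
We write $Z(t):=\int_t^T\ww z\,\rd\tau$. The main result of this section is the following.

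\begin{prop}\label{P1}
Assume \eqref{lin} and $y=az$, where $a:(0,T)\times\Omega\to[0,\infty]$ is measurable and
\begin{equation}\label{mon}
\WW a/\ww\ \text{ is nondecreasing in time}\,.
\end{equation}
Let $N\in H$ and suppose that one of the following conditions holds as $s\to0$:
\begin{itemize}
\item[{\bf (i)}] $z(T)\in H$ and $Z(s)\to N$ in $H$;
\item[{\bf (ii)}] $E_1$ embeds compactly in $E_0$ and $Z(s)\to N$ in $E_{-1/2}$.
\end{itemize}
Then
$$
2\int_0^T\WW\ww\,\|z\|_*^2\,\rd t\le\|N\|_*^2\qquad\text{and}\qquad \WW(t)\,\|z(t)\|_*\le\|N\|_*\,,\quad t\in(0,T]\,.
$$
\end{prop}

We prepare the proof with two lemmas.

\begin{lem}\label{L1}
Assume \eqref{lin} and $z(T)\in H$. Then $z\in C((0,T],H)$ and, for $0<s<t\le T$,
\begin{equation}\label{energy}
\|z(s)\|_*^2-\|z(t)\|_*^2=2\int_s^t(y|z)\,\rd\tau
\end{equation}
and
\begin{equation}\label{key}
\|Z(s)\|_*^2=2\int_s^T\big(\WW(\tau)-\WW(s)\big)\Big[\ww(\tau)\,\|z(\tau)\|_*^2+\big(y(\tau)\,\big|\,Z(\tau)\big)\Big]\,\rd\tau\,.
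\end{equation}
\end{lem}

\begin{proof}
By \eqref{riesz} and \eqref{lin}, all $z(t)$ belong to $H$ and
\begin{equation}\label{test}
\big(z(s)-z(t)\,\big|\,f\big)_*=\int_s^t(y(r)|f)\,\rd r\,,\quad f\in H\cap E_0\,.
\end{equation}
The choice $f=z(s)-z(t)$ shows that $z$ is continuous in $H$. Being locally bounded in $E_0$, it is weakly continuous in $E_0$. Next, apply \eqref{test} with $f=z(t_j)+z(t_{j+1})$ on the intervals $[t_j,t_{j+1}]$ of a partition of $[s,t]$. Summing and letting the mesh tend to zero, we obtain \eqref{energy} by dominated convergence.

For $t<\tau$, formula \eqref{test} gives
$$
\big(z(t)\,\big|\,z(\tau)\big)_*=\|z(\tau)\|_*^2+\int_t^\tau\big(y(r)\,\big|\,z(\tau)\big)\,\rd r\,.
$$
We multiply by $2\ww(t)\ww(\tau)$ and integrate over $s<t<\tau<T$. The left-hand side becomes $\|Z(s)\|_*^2$, and Fubini's theorem yields \eqref{key}.
\end{proof}

\begin{lem}\label{L2}
Let $\zeta:[s,T]\to\R$ be absolutely continuous with $\zeta(T)=0$, and let $b:(s,T)\to[0,\infty]$ be nondecreasing outside a null set. If $b\zeta\zeta'$ is integrable, then $\int_s^Tb\zeta\zeta'\,\rd t\le0$.
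\end{lem}

\begin{proof}
Up to a null set, $\{b>\lambda\}$ is an interval $(t_\lambda,T)$ with $t_\lambda\in[s,T]$. Hence, by Fubini's theorem,
\[
\int_s^Tb\zeta\zeta'\,\rd t=\int_0^\infty\!\!\int_{t_\lambda}^T\zeta\zeta'\,\rd t\,\rd\lambda=-\frac12\int_0^\infty\zeta(t_\lambda)^2\,\rd\lambda\,.\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition~\ref{P1}}
We first show that (ii) implies (i). Let $P$ be the orthogonal projection onto $\ker(L)$, extended to $E_{-1/2}$. As the spectrum of $L$ is discrete, $H$ is the kernel of $P$ in $E_{-1/2}$, with an equivalent norm. By \eqref{lin}, $Pz(t)$ does not depend on $t$, so it equals $PN=0$. This gives (i).

Now assume (i) and fix $s\in(0,T)$. On $(s,T)\times\Omega$ the function
$$
b:=\Big(1-\frac{\WW(s)}{\WW}\Big)\frac{\WW a}{\ww}
$$
is nondecreasing in time by \eqref{mon}, and $(\WW-\WW(s))\,yZ=-bZ\p_tZ$ is integrable. We apply Lemma~\ref{L2} to $Z(\cdot,x)$ for almost every $x$ and infer from \eqref{key} that
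$$
2\int_s^T\big(\WW-\WW(s)\big)\,\ww\,\|z\|_*^2\,\rd t\le\|Z(s)\|_*^2\,.
$$
The first estimate follows by monotone convergence as $s\to0$. Since $yz\ge0$, the norm $\|z\|_*$ is nonincreasing by \eqref{energy}. Therefore $\WW(t)^2\|z(t)\|_*^2\le2\int_0^t\WW\ww\|z\|_*^2\,\rd\tau$, which gives the second estimate.\qed

\section{Proof of Theorem~\ref{MT1}}\label{Sec3}

We assume \eqref{A} throughout this section. Our task is to verify \eqref{mon} for the difference of two solutions. Replacing $u$ by $-u$ and $\phi$ by $-\phi(-\,\cdot\,)$ if necessary, we may suppose in the proofs that $\phi''>0$.

\subsection{Preliminaries}

The concavity in \eqref{A3} enters only through the next lemma.

\begin{lem}\label{L3}
For each $\lambda\in(0,1)$, the set $S_\lambda:=\{(r,\rho)\in I^2\,:\,\lambda\phi'(r)\le\phi'(\rho)\}$ is convex and relatively closed in $I^2$.
\end{lem}

\begin{proof}
Closedness follows from the continuity of $\phi':I\to[0,\infty]$. Put $h:=\phi'/\phi''$ and $\Lambda:=-\log\lambda$. A point $(r,\rho)\in J^2$ lies in $S_\lambda$ if and only if there is $\gamma\in C^1([0,\Lambda],J)$ with
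$$
\gamma(0)=\rho\,,\qquad\gamma(\Lambda)=r\,,\qquad\gamma'\le h(\gamma)\,.
$$
Indeed, the differential inequality means that $(\log\phi'(\gamma))'\le1$, and one can choose $\gamma$ so that $\log\phi'(\gamma)$ is affine. Since $h$ is concave, this inequality is preserved under convex combinations. Thus $S_\lambda\cap J^2$ is convex.

It remains to note that $S_\lambda\cap J^2$ is dense in $S_\lambda$. It contains all points of $J^2$ with $r\le\rho$. If $(r,\rho)\in S_\lambda$ and $r>\rho$, then it contains $(r-\ve,\rho+\ve)$ for small $\ve>0$.
\end{proof}

\begin{cor}\label{C1}
The set $\kC(I)$ is convex and contains every $I$-valued almost everywhere limit of its elements. For $u,\bar u\in\kC(I)$, the function
$$
a:=\int_0^1\phi'\big(\theta u+(1-\theta)\bar u\big)\,\rd\theta
$$
satisfies $\phi(u)-\phi(\bar u)=a(u-\bar u)$ and \eqref{mon}.
\end{cor}

\begin{proof}
We have $u\in\kC(I)$ if and only if $(u(t,x),u(\tau,x))\in S_{t/\tau}$ for $t<\tau$, outside a null set. So Lemma~\ref{L3} gives the first assertion, with one null set for all convex combinations of $u$ and $\bar u$. Integration in $\theta$ shows that $ta$ is nondecreasing in time, and \eqref{mon} follows from \eqref{A4}.
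\end{proof}

The same lemma shows that all solutions belong to $\kC(I)$. For powers this is the result of \cite{AB79,BC81}, and estimates of this kind for other nonlinearities are due to Crandall and Pierre \cite{CP82}. Since we need the exact constant, we give a proof. It treats $S_\lambda$ as an invariant region, in the spirit of \cite{CCS77}, for the pair $(u(\lambda t),u(t))$.

\begin{prop}\label{P2}
Every solution $u$ to \eqref{EEeq} belongs to $\kC(I)$.
\end{prop}

\begin{proof}
It suffices to show for each $s>0$ that $(t-s)\phi'(u)$ is nondecreasing in time on $(s,T)$, and then to let $s\to0$ along a sequence. After a shift in time we may therefore assume that \eqref{sol} holds for $0\le s<t\le T$ and that $u$ takes values in a compact interval $K\subset I$ with nonempty interior and $0\in K$.\medskip

\noindent{\bf (i)} We first set up an approximation. Choose nondegenerate compact intervals $K_k$, $k\ge1$, increasing to the interior of $K$. Let $\pi_k:\R\to K_k$ be the nearest point projection and put
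$$
\phi_k(r):=\phi(\pi_k(r))-\phi(\pi_k(0))\,,\qquad P_k:=k(k+L)^{-1}\,.
$$
The functions $\phi_k$ are nondecreasing and Lipschitz continuous on $\R$, and they converge to $\phi$ uniformly on $K$. By \eqref{A2}, $P_k$ is a positive contraction on $L_\infty(\Omega)$. Hence
\begin{equation}\label{ode}
u_k'=k(P_k-1)\phi_k(u_k)\,,\qquad u_k(0)=\pi_k(u(0))\,,
\end{equation}
has a unique solution $u_k\in C^1([0,T],L_\infty(\Omega))$. We use a representative that is Lipschitz continuous in $t$.

Equation \eqref{ode} has a comparison principle. Indeed, let $v_1$ be a subsolution and $v_2$ a supersolution, both bounded and Lipschitz continuous in $t$. Then $e:=(v_1-v_2)_+$ satisfies $\p_te\le k\,\mathrm{Lip}(\phi_k)P_ke$, so that $e(0)=0$ implies $e=0$ by Gronwall's lemma. The endpoints of $K_k$ are a subsolution and a supersolution, because $P_k1\le1$ and $0\in\phi_k(K_k)$. Thus $u_k$ takes values in $K_k$.\medskip

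\noindent{\bf (ii)} We show that $u_k\in\kC(I)$. Fix $\lambda\in(0,1)$ and define
$$
\Theta(r):=\min\{\rho\in K_k\,:\,(r,\rho)\in S_\lambda\}\le r\,,\quad r\in K_k\,.
$$
This function is convex by Lemma~\ref{L3}. From $\phi'(\Theta(r))=\max\{\lambda\phi'(r),\phi'(\min K_k)\}$ we see that it is piecewise $C^1$ with at most one corner, where we use the right derivative, and that $\phi'(\Theta)\Theta'=\lambda\phi'\Theta'$. Define $g$ on the interval $\phi_k(K_k)\ni0$ by $g(\phi_k(r)):=\phi_k(\Theta(r))$. Then
$$
g'(\phi_k(r))=\lambda\Theta'(r)\,,\qquad g(0)\le0\,.
$$
In particular, $g$ is convex and is the supremum of countably many affine functions that are nonpositive at zero. By \eqref{A2} this implies $g(P_kf)\le P_kg(f)$ for every measurable $f:\Omega\to\phi_k(K_k)$, and hence
$$
g'(f)(P_k-1)f\le g(P_kf)-g(f)\le(P_k-1)g(f)\,.
$$
Taking $f=\phi_k(u_k(\lambda t))$, we find for $v(t):=\Theta(u_k(\lambda t))$ that, almost everywhere,
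$$
\p_tv=k\,g'(f)(P_k-1)f\le k(P_k-1)\phi_k(v)\,.
$$
Since $v(0)\le u_k(0)$, comparison gives $v\le u_k$. This says that $\lambda\phi'(u_k(\lambda t))\le\phi'(u_k(t))$. Using rational $\lambda$ and continuity in $t$, we conclude that $u_k\in\kC(I)$.\medskip

\noindent{\bf (iii)} Finally, we let $k\to\infty$. Set $y_k:=\phi_k(u_k)$ and $\Xi_k(t):=\int_0^t(P_ky_k-\phi(u))\,\rd\tau$. These functions are uniformly bounded. Since $LP_k=k(1-P_k)$, we have
$$
u_k(t)-u(t)+L\Xi_k(t)=u_k(0)-u(0)\,.
$$
In particular, $\Xi_k\in W_2^1((0,T),E_0)\cap L_2((0,T),E_1)$, so that $2\int_0^T(L\Xi_k|\Xi_k')\,\rd t=\|L^{1/2}\Xi_k(T)\|^2\ge0$. Testing with $\Xi_k'$ therefore gives
$$
\int_0^T\big(u_k-u\,\big|\,P_ky_k-\phi(u)\big)\,\rd t\le\big(u_k(0)-u(0)\,\big|\,\Xi_k(T)\big)\longrightarrow0\,.
$$
Moreover, $(1-P_k)y_k=-u_k'/k$ and $P_k\to1$ strongly on $E_0$, so that
$$
\int_0^T\big(u_k-u\,\big|\,(1-P_k)y_k\big)\,\rd t=\frac{\|u_k(0)\|^2-\|u_k(T)\|^2}{2k}-\int_0^T\big((1-P_k)u\,\big|\,y_k\big)\,\rd t\longrightarrow0\,.
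$$
We add the two relations and recall that $y_k-\phi(u_k)\to0$ uniformly. It follows that the nonnegative functions $(u_k-u)(\phi(u_k)-\phi(u))$ tend to zero in $L_1((0,T)\times\Omega)$. As $\phi$ is strictly increasing, a subsequence of $(u_k)$ converges to $u$ almost everywhere. Corollary~\ref{C1} yields $u\in\kC(I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}

For the estimates we may assume that $\delta:=\|M-\bar M\|_*$ is finite. The functions $z:=u-\bar u$ and $y:=\phi(u)-\phi(\bar u)$ satisfy \eqref{lin}. By Proposition~\ref{P2} and Corollary~\ref{C1}, we have $y=az$ with $a$ as in \eqref{mon}. Case (ii) of Proposition~\ref{P1} now gives \eqref{stab}, and in particular uniqueness.

Suppose that the energies are bounded by $R$. We apply \eqref{energy} to the pair $(u-u(s),\phi(u))$. Since $\Psi$ is convex and nonnegative,
$$
\|u(t)-u(s)\|_*^2=2\int_s^t\big(\phi(u)\,\big|\,u(s)-u\big)\,\rd\tau\le2\int_s^t\!\!\int_\Omega\big(\Psi(u(s))-\Psi(u)\big)\,\rd x\,\rd\tau\le2R(t-s)\,.
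$$
Thus $u(0)$ exists and $\|u(t)-u(0)\|_*\le\sqrt{2Rt}$, and likewise for $\bar u$. For $\ww=1/T$ we obtain from \eqref{stab2} that
$$
\|u(0)-\bar u(0)\|_*\le T\delta/t+\sqrt{8Rt}\,,\quad t\in(0,T]\,.
$$
If $\delta>0$, the choice $t=\min\{T,(T\delta)^{2/3}(8R)^{-1/3}\}$ gives \eqref{stab3}. If $\delta=0$, then $u=\bar u$.\qed

\section{Proofs of Theorem~\ref{MT2} and Theorem~\ref{MT3}}\label{Sec4}

\subsection{Proof of Theorem~\ref{MT2}}

As in \cite[Section~2]{MW}, an integration by parts in time reveals a Fredholm structure. Proposition~\ref{P1} then shows that the kernel is trivial at every state.\medskip

\noindent{\bf (i)} We recall the standard theory of the forward problem. Let $\beta:=\phi^{-1}$ and $d:=\phi'\circ\beta$. For $v=\phi(u)$, equation \eqref{EEeq} reads
\begin{equation}\label{veq}
\p_tv=d(v)\Delta v\ \text{ in }\Omega\,,\qquad\p_\nu v=0\ \text{ on }\p\Omega\,,\qquad v(0)=\phi(u_0)\,.
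\end{equation}
With $\mu:=1/p+\sigma/2\in(1/p,1)$ we set
\begin{align*}
\E_0&:=\{f\,:\,t^{1-\mu}f\in L_p((0,T),L_p(\Omega))\}\,,\\
\E_1&:=\{v\,:\,t^{1-\mu}v\in L_p((0,T),W_{p,N}^2(\Omega))\,,\ \p_tv\in\E_0\}\,.
\end{align*}
The trace space of $\E_1$ at $t=0$ is $W_p^\sigma(\Omega)$, and $\E_1\hookrightarrow C([0,T],W_p^\sigma(\Omega))\hookrightarrow C([0,T]\times\bar\Omega)$. The trace at $t=T$ lies in $W_p^{2-2/p}(\Omega)\hookrightarrow W_p^1(\Omega)$. For positive $c\in C([0,T]\times\bar\Omega)$, the map $y\mapsto(\p_ty-c\Delta y,y(0))$ is an isomorphism from $\E_1$ onto $\E_0\times W_p^\sigma(\Omega)$; see \cite[Chapters~3 and~6]{PS16}. It remains an isomorphism if a term $c_0y$ with $c_0\in\E_0$ is added, since the norm of $c_0$ is small on short time intervals.

By \cite[Theorem~5.1.1]{PS16}, problem \eqref{veq} has a unique local solution in this class, and it is smooth for $t>0$. The maximum principle confines its values to the compact interval $\phi(u_0(\bar\Omega))$. Hence the equation stays uniformly parabolic, and the solution exists on $[0,T]$ by \cite[Section~V.7]{LSU}. The linearization of \eqref{veq} is of the form just described, with $c=d(v)$ and $c_0=-d'(v)\Delta v$. By the implicit function theorem, $u_0\mapsto v$ belongs to $C^1(\mathcal O,\E_1)$.\medskip

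\noindent{\bf (ii)} We show that $\p\Phi(u_0)$ is a Fredholm operator of index zero. H\"older's inequality and $\sigma>2/3$ give $\E_1\hookrightarrow L_{3/2}((0,T),W_p^2(\Omega))$. Since $\sigma>2n/p$, we have $\|v\|_{C^1}^2\le c\|v\|_{W_p^\sigma}\|v\|_{W_p^2}$, and therefore
$$
\E_1\hookrightarrow\mathbb A:=C([0,T]\times\bar\Omega)\cap L_3\big((0,T),C^1(\bar\Omega)\big)\,.
$$
Composition with a smooth function is a $C^1$-map, wherever defined, on each of the Banach algebras $\mathbb A$, $W_p^1(\Omega)$, and $W_p^\sigma(\Omega)$. By H\"older's inequality with the exponents $(3,3,3)$ and $(3,3/2)$, the trilinear map
\begin{equation}\label{tri}
\mathbb A\times\E_1\times\E_1\to L_1\big((0,T),W_p^1(\Omega)\big)\,,\quad(g,v_1,v_2)\mapsto g\,\nabla v_1\cdot\nabla v_2\,,
\end{equation}
is bounded. Let $G$ be a primitive of $1/\phi'$ on $J$. Then $u=\beta(v)\in L_1((0,T),W^2_{p,N}(\Omega))$ satisfies
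$$
\Delta u=\beta'(v)\Delta v+\beta''(v)|\nabla v|^2=\p_tG(u)+\beta''(v)|\nabla v|^2\,.
$$
Multiplying by $\ww$ and integrating in time, we obtain
$$
(1-\Delta)\Phi(u_0)=\ww(0)G(u_0)+Q(u_0)
$$
with
$$
Q(u_0):=-\ww(T)G(u(T))+\int_0^T\big(\ww u+\ww'G(u)-\ww\beta''(v)|\nabla v|^2\big)\,\rd t\,.
$$
By (i) and \eqref{tri} we have $Q\in C^1(\mathcal O,W_p^1(\Omega))$. The operator $1-\Delta:W_{p,N}^{2+\sigma}(\Omega)\to W_p^\sigma(\Omega)$ is an isomorphism \cite[Theorem~5.5.1]{Tr78}. Consequently, $\Phi\in C^1(\mathcal O,W_{p,N}^{2+\sigma}(\Omega))$ and
$$
(1-\Delta)\p\Phi(u_0)z_0=\frac{\ww(0)}{\phi'(u_0)}\,z_0+\p Q(u_0)z_0\,.
$$
The first term is an automorphism of $W_p^\sigma(\Omega)$, and the second is compact because $\sigma<1$. This proves the claim.\medskip

\noindent{\bf (iii)} Suppose that $\p\Phi(u_0)z_0=0$. Let $y\in\E_1$ and $z=\beta'(v)y$ be the derivatives of $v$ and $u$ in the direction $z_0$. Both are continuous on $[0,T]\times\bar\Omega$, and differentiation of \eqref{sol} shows that they satisfy \eqref{lin}. Moreover, $\int_0^T\ww z\,\rd t=0$ and $y=az$ with $a=\phi'(u)$. This coefficient obeys \eqref{mon} by Proposition~\ref{P2} and \eqref{A4}. Proposition~\ref{P1} gives $z=0$, hence $z_0=z(0)=0$.

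Thus $\p\Phi(u_0)$ is an isomorphism for every $u_0\in\mathcal O$, and $\Phi$ is a local diffeomorphism. It is injective by Theorem~\ref{MT1}, and the assertion follows.\qed

\subsection{Proof of Theorem~\ref{MT3}}

Since $\ker(L)=\{0\}$, we have $H=E_{-1/2}$ and $(L^{-1}f|g)=(f|g)_*$ for $f\in H$ and $g\in E_0$. Let $X:=L_2((0,T)\times\Omega,\ww\,\rd t\,\rd x)$. The set $\kC(K)$ contains the constants in $K$, and by Corollary~\ref{C1} it is a bounded, closed, and convex subset of $X$. By dominated convergence, $F_M:\kC(K)\to X$ is continuous.

Let $u,\bar u\in\kC(K)$ and set $z:=u-\bar u$ and $y:=\phi(u)-\phi(\bar u)$. With $Z$ as in Section~\ref{Sec2}, we have $2\int_0^T\ww(Z|z)_*\,\rd t=\|Z(0)\|_*^2$. Fubini's theorem then gives
\begin{align*}
\big(F_M(u)-F_{\bar M}(\bar u)\,\big|\,z\big)_X&=\int_0^T\WW\ww\|z\|_*^2\,\rd t+\frac12\|Z(0)\|_*^2\\
&\quad-\big(M-\bar M\,\big|\,Z(0)\big)_*+\int_0^T\WW\,(y|Z)\,\rd t\,.
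\end{align*}
The last term is nonnegative by Corollary~\ref{C1} and Lemma~\ref{L2}, applied with $s=0$ and $b=\WW a/\ww$. Hence
\begin{equation}\label{monotone}
\big(F_M(u)-F_{\bar M}(\bar u)\,\big|\,u-\bar u\big)_X\ge\int_0^T\WW\ww\,\|u-\bar u\|_*^2\,\rd t-\frac12\|M-\bar M\|_*^2\,.
\end{equation}
In particular, $F_M$ is monotone on $\kC(K)$. By the theorem of Browder and Hartman--Stampacchia \cite[Theorem~III.1.4]{KS80}, the variational inequality for a continuous monotone map on a nonempty, bounded, closed, and convex subset of a Hilbert space has a solution. So \eqref{VI} is solvable. For solutions $u=u_M$ and $\bar u=u_{\bar M}$ the left-hand side of \eqref{monotone} is nonpositive, which gives \eqref{stab1} and uniqueness.

If $u$ solves \eqref{EE} and has values in $K$, then $u\in\kC(K)$ by Proposition~\ref{P2}. Moreover, \eqref{sol} and Fubini's theorem yield
$$
L^{-1}\int_0^t\ww(s)\big(u(s)-u(t)\big)\,\rd s=\int_0^t\WW\phi(u)\,\rd\tau\,.
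$$
This means that $F_M(u)=0$, and so $u=u_M$.

Conversely, suppose that $F_M(u)=0$ for some $u\in\kC(K)$. Letting $t\to0$ in \eqref{FM} gives \eqref{EEav}. For $q:=L^{-1}u$, formula \eqref{FM} shows that $\WW q$ is absolutely continuous with derivative $\ww q-\WW\phi(u)$. Hence $q'=-\phi(u)$ on $(0,T)$, which is \eqref{sol} after a modification of $u$ on a null set of times.\qed

\section{Applications}\label{Sec5}

\subsection{Porous Medium and Fast Diffusion Equations}

For nonnegative solutions, the convergence required in \eqref{EEav} follows from a condition on the datum alone.

\begin{lem}\label{L4}
Let $\Omega\subset\R^n$ be open, and let $u\ge0$ belong to $L_\infty((s,T),L_2(\Omega))$ for all $s>0$. If the pointwise average $M=\int_0^T\ww u\,\rd t$ lies in $L_{1,\mathrm{loc}}(\Omega)\cap H^{-1}(\Omega)$, then $M_s:=\int_s^T\ww u\,\rd t\to M$ in $H^{-1}(\Omega)$ as $s\to0$.
\end{lem}

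\begin{proof}
We use the norm given by $|f|^2:=((1-\Delta_D)^{-1}f|f)$. For test functions $\psi$ we have $|(M_s|\psi)|\le\int_\Omega M|\psi|\,\rd x\le|M|\,\|\psi\|_{H^1}$, so that $|M_s|\le|M|$. As $(1-\Delta_D)^{-1}$ preserves positivity, $|M_s-M_t|^2\le|M_s|^2-|M_t|^2$ for $s<t$. Hence $M_s$ converges in $H^{-1}(\Omega)$, and the limit is $M$ by monotone convergence.
\end{proof}

Let $\Omega\subset\R^n$ be open and bounded. We consider
\begin{equation}\label{PME}
\p_tu=\Delta u^m\ \text{ in }(0,T)\times\Omega\,,\qquad u=0\ \text{ on }(0,T)\times\p\Omega\,,\qquad\int_0^T\ww(t)u(t,x)\,\rd t=M(x)\,.
\end{equation}
A weak solution is a distributional solution $u\ge0$ with $u\in L_\infty((s,T)\times\Omega)$ and $u^m\in L_2((s,T),H_0^1(\Omega))$ for all $s>0$. Its representative in $C((0,T],H^{-1}(\Omega))$ satisfies \eqref{sol}. Theorem~\ref{MT1} and Lemma~\ref{L4} therefore give the following result.

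\begin{thm}\label{TPME}
Let $0<m\ne1$ and assume \eqref{A4}. For each $M\in L_{1,\mathrm{loc}}(\Omega)\cap H^{-1}(\Omega)$, problem \eqref{PME} has at most one weak solution. Any two weak solutions with such averages satisfy \eqref{stab}, which includes \eqref{model} if $\ww=1/T$.
\end{thm}

We turn to the Cauchy problem with $m>1$. Each finite nonnegative measure on $\R^n$ is the initial trace of a unique nonnegative solution $u\in C((0,T],L_1(\R^n))$ to $\p_tu=\Delta u^m$. This solution has constant mass and satisfies
\begin{equation}\label{smoothing}
\|u(t)\|_\infty\le c\,t^{-\kappa}\,,\qquad\kappa:=\frac{n}{n(m-1)+2}\,,
\end{equation}
and $tu^{m-1}$ is nondecreasing in time; see \cite{AB79,Pi82} and \cite[Chapters~9 and~13]{Va07}. Here $\|\cdot\|_*$ is the norm of the homogeneous space $\dot H^{-1}(\R^n)$.

\begin{thm}\label{TRn}
Let $m>1$ and assume \eqref{A4}. If two such solutions have averages $M,\bar M\in H^{-1}(\R^n)$, then \eqref{stab} holds. If $\ww$ is bounded and either $n\le6$ or $m\ge3/2$, then the averaging map is injective on the set of all finite nonnegative initial measures.
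\end{thm}

\begin{proof}
Put $z:=u-\bar u$, $y:=u^m-\bar u^m$, and $N:=M-\bar M$, and assume that $N\in H$. Corollary~\ref{C1} is a pointwise statement, so it gives \eqref{mon} on $\R^n$ as well. It remains to check condition (i) of Proposition~\ref{P1}.

Since $\kappa(m-1)<1$, estimate \eqref{smoothing} yields $y\in L_1((0,T)\times\R^n)$. The Fourier transform of \eqref{lin} then shows that $|\hat z(t,\xi)-\hat z(\tau,\xi)|\le c|\xi|^2$ for all $t,\tau\in(0,T]$. Averaging over $\tau$, we get
$$
|\hat z(t,\xi)|\le|\hat N(\xi)|+c|\xi|^2\,.
$$
Thus $|\xi|^{-1}\hat z(t)$ is bounded in $L_2(\{|\xi|\le1\})$, uniformly in $t$. It follows that $z(T)\in H$ and that the part of $Z(s)-N$ with frequencies $|\xi|\le1$ tends to zero in $H$. The remaining part tends to zero by Lemma~\ref{L4}. This proves \eqref{stab}.

Finally, $\|u(t)\|_{H^{-1}}\le c\|u(t)\|_{L_q}\le c\,t^{-\kappa(1-1/q)}$ with $q=2$ if $n\le2$ and $q=2n/(n+2)$ if $n\ge3$. We have $\kappa(1-1/q)<1$ if $n\le6$ or $m\ge3/2$. For bounded $\ww$, all averages then belong to $H^{-1}(\R^n)$.
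\end{proof}

\subsection{The Ricci Flow on Surfaces}

On a surface, the Ricci flow reads $\p_tg=-R_gg$, where $R_g$ is the scalar curvature \cite{Ha88}.

\begin{thm}
Assume \eqref{A4}. Let $g_1(t)$ and $g_2(t)$, $0\le t\le T$, be smooth Ricci flows on a closed surface. If $\int_0^T\ww g_1\,\rd t=\int_0^T\ww g_2\,\rd t$, then $g_1=g_2$.
\end{thm}

\begin{proof}
Each flow preserves its conformal class, so $g_i=u_ig$, where $g$ is the common average. The conformal factors satisfy $\p_tu_i=\Delta_g\log u_i-R_g$. Hence $z:=u_1-u_2$ has zero average and solves
$$
\p_tz=\Delta_g(az)\,,\qquad a:=\int_0^1\frac{\rd\theta}{\theta u_1+(1-\theta)u_2}\,.
$$
The maximum principle for $\p_tR=\Delta R+R^2$ gives $R_{g_i}\ge-1/t$. Therefore $u_i/t$ is nonincreasing and $ta$ is nondecreasing in time. Proposition~\ref{P1} yields $z=0$.
\end{proof}

\subsection{Arbitrary Smooth Diffusivities}

If the observer may choose the weight, then \eqref{A3} is not needed for nondegenerate equations.

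\begin{thm}
Let $L$ be the negative Neumann Laplacian on a smooth bounded domain. Let $K$ be a compact interval and $\phi\in C^\infty(\R)$ with $\phi'>0$. Then there is $k\ge1$ such that \eqref{stab} holds, with $\WW(t):=\exp(1-(T/t)^k)$ and $\ww:=\WW'$, for all classical solutions to \eqref{EEeq} on $(0,T]$ with values in $K$.
\end{thm}

\begin{proof}
The local H\"older and Schauder estimates for quasilinear equations \cite[Chapters~IV and~V]{LSU}, rescaled to cylinders of radius $\sqrt t/2$, give $\|\p_tu(t)\|_\infty\le c/t$. Here $c$ depends only on $\Omega$, $T$, $\phi$, and $K$. Hence the function $a$ defined as in Corollary~\ref{C1} satisfies
$$
t|\p_ta|\le c\max_K|\phi''|\le(k+1)a
$$
if $k$ is large. Then $\WW a/\ww=t^{k+1}a/(kT^k)$ is nondecreasing in time, and Proposition~\ref{P1} applies.
\end{proof}

\section{Equations with Non-Unique Initial States}\label{Sec6}

In the following three examples the weight is constant.

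\subsection*{General Quasilinear Problems}

Let $\Omega$ be the unit disk with polar coordinates $(r,\theta)$, and let $\sqrt\lambda$ be the first positive zero of the Bessel function $J_1$. The Dirichlet problem for
$$
\p_tu=\Delta u+\|u\|_{L_2}^2\,(\p_\theta u+\lambda u)
$$
satisfies all hypotheses of \cite[Section~4.2]{MW}. Besides zero, it has the solution $cJ_1(\sqrt\lambda r)\cos(\theta+t)$, where $c$ normalizes the $L_2$-norm to one. Both solutions have average zero over $(0,2\pi)$. So in that generality, uniqueness cannot be extended from small solutions to all solutions, even for $M=0$.

\subsection*{The Critical Power of $t$}

For a constant weight, \eqref{mon} requires $ta$ to be nondecreasing in time. The exponent of $t$ cannot be increased. We write $\mathbb T:=\R/2\pi\mathbb Z$.

\begin{prop}\label{Pcrit}
For each $\ve>0$ there are $T>0$ and smooth functions $a>0$ and $z\not\equiv0$ on $[0,T]\times\mathbb T$ such that $t^{1+\ve}a$ is nondecreasing in time and
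$$
\p_tz=\p_x^2(az)\,,\qquad\int_0^Tz\,\rd t=0\,.
$$
\end{prop}

\begin{proof}
For small $\eta>0$ set $\gamma:=4\eta/9$ and
$$
f(x):=\sin x+\frac\eta2\cos x-\frac\eta{18}\cos3x\,,\qquad\text{so that}\qquad f''(x)=-(1+\eta\sin2x)\sin x\,.
$$
The trigonometric polynomial $f-\gamma f'$ vanishes at $0$ and $\pi$, so it is divisible by $\sin x$. Hence $A:=(\gamma f'-f)/f''$ is smooth, and $A\to1$ in $C^1(\mathbb T)$ as $\eta\to0$. With $\xi:=x+\gamma\log(1+t)$ we put
$$
z:=\frac{f''(\xi)}{1+t}\,,\qquad a:=\frac{A(\xi)}{1+t}\,,\qquad T:=e^{2\pi/\gamma}-1\,.
$$
Then $\p_tz=(1+t)^{-2}(\gamma f'''-f'')(\xi)=\p_x^2(az)$ and $\int_0^Tz\,\rd t=\gamma^{-1}\int_x^{x+2\pi}f''\,\rd\xi=0$. For small $\eta$ we also have $a>0$ and $(1+t)\p_t\log a=-1+\gamma A'/A\ge-1-\ve$.
\end{proof}

\begin{rem}
For small $\delta>0$, the functions $u_\pm:=(a\pm\delta z)/2$ are positive and have the same average. They solve $\p_tu=\p_x^2u^2+g$ with one and the same smooth function $g=g(t,x)$. Thus Theorem~\ref{MT1} does not survive the addition of a general source term.
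\end{rem}

\subsection*{Sign-Changing Solutions}

For $\phi(r)=|r|^{m-1}r$ with $m>1$, the quotient $\phi'/|\phi''|=|r|/(m-1)$ is concave on each half-line but not on $\R$. This is enough to destroy uniqueness.

\begin{prop}\label{Psign}
Let $m>1$ and $\phi(r)=|r|^{m-1}r$ on $\R$. There are $T>0$, a measure space $\Omega$ with finitely many points, and an operator $L$ satisfying \eqref{A1}--\eqref{A2} such that \eqref{EEeq} has two different bounded solutions with the same average.
\end{prop}

\begin{proof}
{\bf (i)} Let $T:=28$, and let $L_0$ be the $3\times3$ matrix with entries $1$ on the diagonal and $-1/3$ elsewhere. For a diagonal matrix $a=a(t)$, let $U_a$ solve $U_a'=-L_0aU_a$ with $U_a(0)=1$. As $\tau\to\infty$, the matrix $\exp(-\tau L_0e_ie_i^\top)$ tends to $\Pi_i:=1-L_0e_ie_i^\top$, and
$$
1+27\,\Pi_3\Pi_2\Pi_1=\begin{pmatrix}8&12&9\\4&4&9\\0&0&1\end{pmatrix}
$$
has determinant $-16$. Take $a=k^2e_ie_i^\top$ on $(1+(i-1)/k,1+i/k)$ for $i=1,2,3$, and $a=0$ otherwise. Then $\int_0^TU_a\,\rd t$ tends to the displayed matrix as $k\to\infty$. By approximation in $L_1$, we find a smooth $a$ with positive diagonal entries $a_i$ such that $\det\int_0^TU_a\,\rd t<0$.\medskip

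\noindent{\bf (ii)} Define $\bar u_i>0$ by $\phi'(\bar u_i)=a_i$ and put $f:=\bar u'+L_0\phi(\bar u)$. By (i), the averaging map of the equation $u'+L_0\phi(u)=f$ has a negative Jacobian determinant at $\bar u(0)$. This persists under uniformly small changes of $f$. The functions $(1+\lambda t)^{-m/(m-1)}$, $\lambda>0$, span a dense subspace of $C([0,T])$, since expansion in $\lambda$ shows that a measure annihilating them has vanishing moments. We may therefore assume that
$$
f_i(t)=\sum_{j=1}^Nc_{ij}(1+\lambda_jt)^{-m/(m-1)}\,,\qquad c_{ij}\ne0\,,\quad\lambda_j>0\,.
$$

\noindent{\bf (iii)} We generate this source by additional points. Put $\ve:=1/(3N)$, and define $v_{ij}^0$ and $\kappa_{ij}>0$ by $\ve\phi(v_{ij}^0)=c_{ij}$ and $(m-1)\kappa_{ij}|v_{ij}^0|^{m-1}=\lambda_j$. Consider in $\R^{3+3N}$ the system
$$
u_i'=-\big(L_0\phi(u)\big)_i+\ve\sum_{j=1}^N\phi(v_{ij})\,,\qquad v_{ij}'=-\kappa_{ij}\phi(v_{ij})+\delta\ve\phi(u_i)\,.
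$$
For $\delta=0$ and the initial state $(\bar u(0),v^0)$, we have $\ve\sum_j\phi(v_{ij})=f_i$. The derivative of the averaging map at this state is block triangular. Its diagonal blocks are the matrix from (ii) and positive numbers, so its determinant is negative. The same is then true for small $\delta>0$.

For such $\delta$, give mass $1$ to the points $i$ and mass $1/\delta$ to the points $(i,j)$. The system has the form \eqref{EEeq} with a self-adjoint matrix $L$ whose off-diagonal entries are nonpositive and whose row sums are nonnegative. Hence \eqref{A1}--\eqref{A2} hold, all solutions are global and bounded, and the averaging map is a $C^1$-map of $\R^{3+3N}$ into itself. Its derivative at zero is the identity, because $\phi'(0)=0$. An injective continuous map of Euclidean space into itself has the same local degree at every point, so the averaging map is not injective.
\end{proof}

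We do not know whether an example as in Proposition~\ref{Psign} exists when $L$ is the negative Laplacian on a bounded domain.

\end{document}
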